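\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\sH}{\sigma_{\rm H}}
\newcommand{\Mt}{M_{\rm t}}
\newcommand{\Mb}{M_{\rm b}}

\title{Half-Quantized Hall Effect at Arbitrary Surface Disorder and Interaction in Semimagnetic Topological Insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A topological insulator film magnetized on one face conducts, yet shows a Hall conductance of $e^2/2h$. Numerical and diagrammatic studies of noninteracting electrons indicate that this value survives weak disorder. Here we prove that it survives disorder and interactions of any strength on the gapless face. For every many-body Hamiltonian on that face, the Hall conductance of the film and that of the film with the face time-reversed add up to an integer multiple of $e^2/h$. The integer is $\pm1$ for the standard lattice model. A time-reversal-symmetric face therefore gives half quantization sample by sample. Apart from a regular frequency correction, the error is a polynomial prefactor times a term exponentially small in the inverse temperature and in the thickness or its square root. The rest of the film may be a weakly interacting band insulator or a noninteracting Anderson insulator. We also show that no symmetric surface perturbation can turn a thick film into a gapped insulator with odd ground-state degeneracy.
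\end{abstract}

\section*{Introduction}

A semimagnetic topological insulator (TI) has a massive Dirac cone on its magnetized face and a massless one on the other. Its Hall conductance has been measured to be close to $e^2/2h$ \cite{Mogi}. For clean, noninteracting electrons this half-quantized Hall effect (HQHE) follows from a symmetry of the Fermi surface and is a lattice form of the parity anomaly \cite{Fu22,Zou23}. Its stability is not obvious, because the anomalous Hall conductance of a metal normally depends on scattering.

Bi, Fu and Shen \cite{BFS25} found numerically that the HQHE persists at weak disorder and gives way to a marginal metal at stronger disorder. They later showed that side-jump and skew scattering do not contribute through fourth order in an uncorrelated, symmetrically distributed impurity potential \cite{BFS26}. Both studies omit interactions. The closest rigorous result is due to Fabbri, Giuliani and Reuvers \cite{FGR}, who proved half quantization on the critical line of the clean, weakly interacting Haldane model.

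Axion electrodynamics suggests much more: the magnetized face should contribute $e^2/2h$, and a symmetric face nothing \cite{QHZ,Konig}. A similar symmetry argument is known for the half-filled Landau level \cite{Kivelson}. For a film, the argument assumes that the two faces respond independently. But the film is gapless, it breaks time reversal as a whole, and its bulk bands connect the faces. Theorems on large boundary perturbations \cite{HTW,BDDF,Capel} control ground-state observables far from the perturbation. The Hall conductance involves the long-time dynamics of the perturbed face itself.

In this work we prove that the faces do respond independently, at low temperature and at complex frequencies below the gap (see \textit{Methods}). We assume no gap, quasiparticles or small parameter on the conducting face. Half quantization follows.

\section*{Results}

\paragraph{The Quantization Theorem}

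The film has $N$ layers, each an $L\times L$ torus, with a fixed number of orbitals per site and $n$ orbitals in total. Orbital $j$ lies in layer $z_j$. We set $e=\hbar=1$, measure energies in units of a typical hopping, and denote second quantization by a hat. The Hamiltonian is
\begin{equation}
H_s[B]=\hat h_0+g\Phi+s\hat M_{\rm t}+B,\qquad s=\pm .
\end{equation}
Here $h_0$ is a finite-range, time-reversal-invariant one-body Hamiltonian that includes $-E_{\rm F}$ and nonmagnetic disorder. The interaction $\Phi$ acts throughout the film. It has finite range, conserves charge and is time-reversal invariant. The Zeeman term $\Mt$ acts within the top $N/100$ layers.

The term $B$ is \emph{any} charge-conserving Hermitian operator on the bottom $N/100$ layers. It may contain strong, skewed or correlated disorder, magnetic impurities, and Hubbard or unscreened Coulomb interactions within those layers.

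Boundary twists $\theta=(\theta_x,\theta_y)$ enter through a uniform vector potential $\theta/L$, so that a shift of $\theta_i$ by $2\pi$ is a gauge transformation. The currents are $J_i=L\,\partial H/\partial\theta_i$. Let $\Lambda$ bound the norms of $B$ and of its contributions to $J_i$. Time reversal $\Theta$ maps $H_s[B]$ at $\theta$ to $H_{-s}[B^\Theta]$ at $-\theta$, where $B^\Theta(\theta)=\Theta B(-\theta)\Theta^{-1}$.

Let $\rho\propto e^{-\beta H}$ be the Gibbs state on Fock space, $\langle\cdot\rangle$ its expectation, and $\cL=[H,\cdot\,]$. At a frequency $\omega$ with $\eta=\im\omega>0$, the Kubo Hall conductance in units of $e^2/h$ is
\begin{equation}\label{kubo}
\sH=\frac{\pi}{i\omega L^2}\,\overline{\chi_{xy}-\chi_{yx}},\qquad
\chi_{ij}=\big\langle[J_i,(\cL-\omega)^{-1}J_j]\big\rangle .
\end{equation}
The bar is the usual average over twists \cite{NTW}. We write $\sH[B]$ for the value in $H_+[B]$.

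Our hypotheses concern only two \emph{reference films} $H_\pm[\hat M_{\rm b}]$, in which $B$ is replaced by a Zeeman term $\Mb$ on the bottom layers. Their one-body parts are $h_\pm=h_0\pm\Mt+\Mb$. We assume that, for all twists, $h_\pm$ have no spectrum in $(-2\delta,2\delta)$, where $0<\delta\le1$, and that one of the following holds.
\begin{itemize}
\item[(G)] \emph{Spectral gap.} $\delta$ is independent of the size, and $|g|\le g_0$ for a small, size-independent $g_0>0$. We set $K=1$ and $\kappa=1/2$.
\item[(L)] \emph{Localization.} $g=0$, and $|(h_\pm-\zeta)^{-1}_{jk}|\le Ke^{-|z_j-z_k|/\xi}$ for all twists and all $|\re\zeta|\le\delta$. Here $K$ and $1/\delta$ may grow with the size. We set $\kappa=1$.
\end{itemize}
The reference ground states are then unique and have Chern numbers $C_\pm$ over the torus of twists. Put $\nu=C_+-C_-$.

\begin{theorem}\label{main}
Assume {\rm(G)} or {\rm(L)}, and let $|\omega|\le\delta/4$. For every $B$,
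\begin{equation}\label{result}
\big|\sH[B]+\sH[B^\Theta]-\nu\big|\le \frac{CN|\omega|^2}{\delta^4}+\mathcal E,
\end{equation}
where
\begin{equation}\label{error}
\mathcal E=CD^p\big(e^{-cN^\kappa}+e^{-c\beta\delta}\big),\qquad
D=n+\beta+\eta^{-1}+\Lambda+K+\delta^{-1}.
\end{equation}
The positive constants $C,p,c$ depend only on the range and local size of $h_0,\Mt,\Mb,\Phi$, on the number of orbitals per site, and on $\delta$ in case {\rm(G)} or $\xi$ in case {\rm(L)}.
\end{theorem}

If $B=B^\Theta$, then $\sH[B]=\nu/2$ within half this error, without any disorder average. If $B$ is random and has the same distribution as $B^\Theta$ at fixed $h_0$, as for unpolarized magnetic impurities, the mean of $\sH$ is $\nu/2$ to the same accuracy.

The strength of $B$ enters only through the prefactor. The area, $\Lambda$, $\beta$ and $1/\eta$ may all be as large as $e^{c'N^\kappa}$ for a small $c'>0$. In particular the dc regime $|\omega|\ll1/\beta$ is included. For example, under (G) let $L$ and $\Lambda$ grow as any powers of $N$, and take $\beta=N$ and $\omega=i/N^3$. The error is then $O(N^{-5})$. Table~\ref{tab} compares the theorem with earlier results.

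\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
 & disorder & interaction & method\\
\hline\hline
Ref.~\cite{BFS25} & below a threshold & none & numerics, effective medium\\
Ref.~\cite{BFS26} & weak, uncorrelated & none & fourth-order diagrams\\
Ref.~\cite{FGR} (Haldane model) & none & weak & proof\\
Theorem~\ref{main} (thick film) & any strength & any strength & proof\\
\hline
\end{tabular}
\caption{\textbf{Perturbations of the gapless Dirac fermions under which half quantization has been obtained.}}
\label{tab}
\end{table}

\paragraph{Independence of the Two Faces}

The main step does not involve time reversal. Let $H_0$ be a reference film, and let $H=H_0+B_1+B_2$. Here $B_1$ and $B_2$ are arbitrary operators of the same kind as $B$, on the bottom and top $N/100$ layers respectively, with norms and currents bounded by $CD$.

\begin{theorem}\label{add}
Under the hypotheses of Theorem~\ref{main}, at every twist,
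\[
\big|\chi_{ij}[B_1,B_2]-\chi_{ij}[B_1,0]-\chi_{ij}[0,B_2]+\chi_{ij}[0,0]\big|\le\mathcal E .
\]
\end{theorem}

The physical reason is that a slow field cannot create real quasiparticles in the interior, however strongly it excites a face. The interior stays in its vacuum up to a local polarization, and this vacuum separates the faces.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $H_0=H_+[\hat M_{\rm b}]$, $B_1=B-\hat M_{\rm b}$ and $B_2=-2\hat M_{\rm t}$. By Theorem~\ref{add}, reversing the top magnetization changes $\sH$ by the same amount for $B$ as for $\hat M_{\rm b}$, up to an error of the form $\mathcal E$.

In an eigenbasis of $H$ with Gibbs weights $p_a$,
\[
\chi_{ij}=\sum_{a,m}(p_a-p_m)\frac{(J_i)_{am}(J_j)_{ma}}{E_m-E_a-\omega}.
\]
Time reversal conjugates the matrix elements and reverses both currents, so it exchanges $i$ and $j$. After the twist average, the Hall conductance of $H_-[B]$ is therefore $-\sH[B^\Theta]$. Thus $\sH[B]+\sH[B^\Theta]$ equals the difference between the two reference conductances, up to $\mathcal E$.

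The reference Gibbs states can be replaced by ground states at a further cost $\mathcal E$ (see the remark after Lemma~\ref{pull}). For the uniform mixture of an isolated multiplet $P$ of $q$ levels, Eq.~\eqref{kubo} becomes
\begin{equation}\label{multiplet}
\sH=\frac{4\pi}{qL^2}\,\overline{\sum_{a\in P,\;m\notin P}\frac{\im\,(J_x)_{am}(J_y)_{ma}}{(E_m-E_a)^2-\omega^2}} .
\end{equation}
At $\omega=0$ this is the Chern number of $P$ divided by $q$ \cite{NTW}. For the reference films $q=1$, the gap is at least $\delta$, and the current variances are at most $Cn$ (Lemma~\ref{frame}). By the Cauchy--Schwarz inequality, Eq.~\eqref{multiplet} differs from $C_\pm$ by at most $CN|\omega|^2/\delta^4$.
\end{proof}

For noninteracting electrons the area drops out of the error, so $L\to\infty$ can be taken at fixed thickness.

\begin{theorem}\label{free}
Assume {\rm(G)} with $g=0$. Let $B$ be a one-body operator whose one-particle matrix and velocities have norm at most $\Lambda$. At Matsubara frequencies $\omega=2\pi im/\beta$ with $m\ge1$ and $|\omega|\le\delta/4$, Eq.~\eqref{result} holds with $\kappa=1$ and $D=N+\beta+\Lambda$, uniformly in $L$.
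\end{theorem}

\paragraph{Absence of a Featureless Insulator}

Strong interactions may destroy the surface metal, but they cannot replace it by an ordinary insulator.

\begin{corollary}\label{gap}
Assume {\rm(G)} or {\rm(L)}, with $\nu$ odd and $B=B^\Theta$. Suppose that at every twist the lowest $q$ levels of $H_+[B]$ in Fock space span at most $w$ and lie at least $\gamma$ below all others. If $q$ is odd, then
\[
\gamma\le CD_0^2\big(e^{-cN^\kappa}+w^c\big),\qquad D_0=q+n+\Lambda+K+\delta^{-1}.
\]
\end{corollary}

The case $q=1$, $w=0$ says that the gap above the lowest level is at most $CD_0^2e^{-cN^\kappa}$ at some twist. The symmetric gapped surfaces proposed in Refs.~\cite{Bonderson,Chen} are topologically ordered. The corollary shows microscopically that such a state needs an even degeneracy on the torus.

\paragraph{Lattice Model and Disorder in the Interior}

The model of Ref.~\cite{BFS25} has the clean bulk Hamiltonian
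\begin{align}\label{model}
h(\mathbf k)={}&\lambda_\parallel\tau_x(\sigma_x\sin k_x+\sigma_y\sin k_y)+\lambda_z\tau_x\sigma_z\sin k_z\nonumber\\
&+\Big[m_0-4t_\parallel\Big(\sin^2\tfrac{k_x}2+\sin^2\tfrac{k_y}2\Big)-4t_z\sin^2\tfrac{k_z}2\Big]\tau_z .
\end{align}
Take $\Mt$ and $\Mb$ equal to $V_0\sigma_z$ on a fixed number of outermost layers. Define
\[
a(k)=m_0-2t_z+2t_z\cos k+i\lambda_z\sin k,\qquad
\Delta_0=\min\big\{\min_k|a(k)|,\ 4t_\parallel-m_0\big\}.
\]

\begin{proposition}\label{lattice}
Let $0<m_0<4\min(t_\parallel,t_z)$, $\lambda_\parallel\lambda_z\ne0$ and $0<V_0<\Delta_0/2$. There is a size-independent $\Delta>0$ with the following property. For large $N$ and any potential with values in $[-W/2,W/2]$, where $|E_{\rm F}|+W/2<\Delta$, hypothesis {\rm(G)} holds with $2\delta=\Delta-|E_{\rm F}|-W/2$ and $|\nu|=1$.
\end{proposition}

The parameters of Ref.~\cite{BFS25} are $m_0=0.28$, $t_\parallel=0.566$, $t_z=0.40$, $\lambda_\parallel=0.41$, $\lambda_z=0.44$ and $V_0=0.1$, in eV. With $u=\sin^2(k/2)$ they give $|a|^2=0.0784-0.1216u+1.7856u^2$. Hence $\Delta_0>0.276$~eV, and the proposition applies. For thick films of this model, half quantization thus holds with no unproved hypothesis. The bound on $W$ does not restrict the disorder in $B$.

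Stronger disorder in the interior fills the gap with localized states. This is covered by (L), which follows from the standard fractional-moment criterion for a mobility gap \cite{AM}. Let $r_{jk}$ be the distance between orbitals.

\begin{proposition}\label{mobility}
Let $g=0$, and let $h_\pm$ be random with uniformly bounded entries. Suppose that at $\theta=0$, for some $0<\alpha<1$,
\[
\mathbb E\,|(h_\pm-\zeta)^{-1}_{jk}|^\alpha\le Ce^{-\alpha r_{jk}/\xi_0},
\]
uniformly in the size and in nonreal $\zeta$ in a fixed strip around the imaginary axis. If $L\ge C'\ln n$ with $C'$ large, then {\rm(L)} holds with probability $1-O(1/n)$, with $\xi$ fixed and with $K$ and $1/\delta$ polynomial in $n$.
\end{proposition}

\section*{Discussions}

Theorem~\ref{main} identifies what can end the HQHE in a thick film. Symmetric scattering within the gapless face cannot, whether it is elastic or inelastic. In the effective medium theory of Ref.~\cite{BFS25}, quantization is lost when level broadening fills the magnetic gap. Proposition~\ref{mobility} shows that filling the gap is not enough. While the reference films remain localized, $2\sH$ stays at an integer for temperatures and frequencies that are a small enough inverse power of $n$. A marginal metal with non-quantized $\sH$ can therefore persist in thick films only if localization also fails when both faces are magnetized. We do not decide whether that phase exists at fixed small thickness.

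Some restriction on the area is to be expected when interactions are arbitrary. Let $B=S\hat M_{\rm b}$, where $S=\pm1$ is a conserved spin carried by an extra bottom orbital. This term is time-reversal invariant. The Gibbs state is a mixture of two insulators with Chern numbers $C_+$ and $-C_-$. Unless their free energies per area coincide exactly, one of them takes all the weight as $L\to\infty$ at fixed $N$, and an integer results. The example also shows that, for a magnetically ordered face, the value $\nu/2$ is an average over the two orientations.

Our constants are not optimized, and they give no numerical error bar for a ten-layer film. Interactions outside the bottom layers must be weak and of finite range, and we treat them only when there is a spectral gap. We have not proved localization up to the disorder strengths simulated in Ref.~\cite{BFS25}. In that regime (L) and the value of $\nu$ are inputs, both of which are properties of the insulating reference films.

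\section*{Methods}

\paragraph{Conventions and Quoted Results}

A quantity is \emph{moderate} if its norm is at most $CD^p$, and \emph{negligible} if its norm has a bound of the form \eqref{error}. We write $\approx$ for equality up to a negligible term. Constants may change between occurrences. Negligible quantities remain so under square roots, moderate factors, and sums with moderately many terms. We may assume that $N$ is large and that each negligible bound below is small, since otherwise the claims follow by enlarging $C$ and $p$. Observables are measured in operator norm, states in trace norm, and vectors $O\rho^{1/2}$ in the Hilbert--Schmidt norm $\|\cdot\|_2$, for which $\cL$ is self-adjoint.

We use four known results.
\begin{itemize}
\item[(Q1)] The resolvent of a finite-range matrix, at a fixed distance from the spectrum, decays exponentially with size-independent constants \cite{CT}.
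\item[(Q2)] If a finite-range $h$ has no spectrum in $(-2\delta,2\delta)$, then $\hat h+g\Phi$ has a unique ground state and a gap of at least $\delta$ for $|g|$ below a size-independent threshold \cite{Hastings,DS}.
\item[(Q3)] Call an operator \emph{quasi-local} if, for every $r$, it lies within $Ce^{-cr^{2/3}}$ of an operator of the same fermion parity supported within distance $r$ of a given site. Two maps preserve this property with size-independent constants \cite{BMNS,NSY}. The first is $O\mapsto\int F(t)e^{iHt}Oe^{-iHt}dt$, where $H$ has finite range, $F$ is integrable, and $|F(t)|\le Ce^{-c|t|^{2/3}}$ for $|t|\ge1$. The second is evolution for a bounded time under a sum over sites of even quasi-local terms.
\item[(Q4)] For states with $t=\|\rho-\rho'\|_1$, one has $t^2\le2S(\rho'\|\rho)$ (Pinsker) and $\|\rho^{1/2}-\rho'^{1/2}\|_2^2\le t$ (Powers--St\o rmer). For $t\le1/e$, one has $|S(\rho)-S(\rho')|\le t\ln(\dim/t)$ (Fannes).
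\end{itemize}

\paragraph{Quasiparticles of a Reference Film}

Fix a twist and a reference film with one-body part $h$ and electron operators $c_j$. Following Hastings \cite{Hastings}, we add free spectator fermions $d_j$ with Hamiltonian $-h$. They are decoupled and are left out of the currents, so $\chi_{ij}$ is unchanged. Let $H_0$ now include them, let $\Omega$ be its ground state, and put $\cL_0=[H_0,\cdot\,]$.

We construct below a complete set of canonical fermion operators $b_j$, two for each orbital. An operator is \emph{localized} in an interval of layers if it is negligibly close to one of the same parity built from the $b_j,b_j^\dagger$ of those layers. It is \emph{layered with width $\ell$} if it is a sum of moderately many even, moderate terms, each localized in an interval of length $\ell$. For matrices we use the submultiplicative norm
\[
\|A\|_*=\max_j\sum_k|A_{jk}|\,e^{c|z_j-z_k|^\kappa}.
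\]

\begin{lemma}\label{frame}
The $b_j$ can be chosen so that $b_j\Omega=0$ and the following hold.
\begin{itemize}
\item[(a)] $H_0$ and its currents $J_0$ are layered with width $N/100$. The variance of $J_0$ in $\Omega$ is at most $Cn$. The operators $B_1,B_2$ and their currents are localized within $N/50$ layers of their faces.
\item[(b)] $[H_0,b_j]=-\sum_k(\varepsilon_{jk}+O_{jk})b_k$, where $\varepsilon\ge2\delta$ is a Hermitian matrix and the $O_{jk}$ are operators. Define
\[
\Gamma_{jk}=\sup_{\re\mu\ge-3\delta/4}\big|(\mu+\varepsilon)^{-1}_{jk}\big|,\qquad
A_{jl}=\sum_k\Gamma_{jk}\|O_{kl}\|.
\]
Then $\|\Gamma\|_*$ is moderate and $\|A\|_*\le1/2$.
\item[(c)] For $|\omega|\le\delta/4$ we can write $J_0=(\cL_0-\omega)X+J'$. Here $X$ and $J'$ are layered with width $N/100$, and $\Omega$ is an eigenvector of $J'=J'^\dagger$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case} (L). Let $P_\pm$ project onto the positive and negative spectrum of $h$. Take for the $b_j$ the components of $P_+c+P_-d$ and the adjoints of the components of $P_-c+P_+d$. They are canonical, and $H_0=b^\dagger\varepsilon b+\text{const}$ with $\varepsilon=|h|\oplus|h|^{\mathsf T}$. Thus $O_{jk}=0$.

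Write $J_0=\hat v$. Its variance is $\Tr P_-vP_+v\le Cn$. Let $J'$ be the second quantization of $P_+vP_++P_-vP_-$. Let $X=\hat x$, where $x$ is the interband solution of
\[
[h,x]-\omega x=P_+vP_-+P_-vP_+ .
\]

Surround the positive and the negative spectrum by rectangles whose inner sides lie on $\re\zeta=\pm\delta$ and whose other sides are at distance at least 1 from the spectrum. On them, $G(\zeta)=(h-\zeta)^{-1}$ decays exponentially in $|z_j-z_k|$, by (L) and (Q1). The matrices $P_\pm$, $(\mu+|h|)^{-1}$ and $x$ are contour integrals of
\[
G(\zeta),\qquad \frac{G(\zeta)}{\mu\pm\zeta},\qquad \frac{G(\zeta)\,v\,G(\zeta')}{\zeta-\zeta'-\omega},
\]
with $\zeta,\zeta'$ on opposite rectangles in the last case. All denominators have modulus at least $\delta/4$. The entries of these matrices are therefore at most $CD^pe^{-c|z_j-z_k|}$. This proves (b), (c) and the layering in (a).

It also shows that $B_1$ commutes, up to a negligible error, with $b_k$ and $b_k^\dagger$ for $z_k>N/50$. For an even operator $O$ and a Majorana operator $\mathfrak a$, the replacement $O\mapsto(O+\mathfrak aO\mathfrak a)/2$ removes $\mathfrak a$ from $O$ at a cost $\|[O,\mathfrak a]\|/2$. Applying this to the Majorana components of all those $b_k$ localizes $B_1$. The same argument treats $B_2$ and the surface currents.

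\emph{Case} (G). Call the operators just constructed $b_j^0$. By (Q1), $P_\pm$ and $\Gamma$ now decay exponentially in all three directions, with size-independent constants. By the Majorana averaging above, quasi-locality in $c,d$ and in $b^0$ are equivalent for even operators.

Choose a real even function $\varphi$ of Gevrey class $3/2$, equal to 1 on $[-\delta/2,\delta/2]$ and to 0 outside $(-\delta,\delta)$. Put
\[
f_\omega(x)=\frac{1-\varphi(x)}{x-\omega}.
\]
Both functions are square integrable, and their $k$th derivatives have $L^1$ norm at most $C^{k+1}(k!)^{3/2}$ for $k\ge1$, uniformly in $|\omega|\le\delta/4$. Their Fourier transforms therefore qualify as $F$ in (Q3).

We switch on $g$ by quasi-adiabatic continuation \cite{HW,BMNS}. Let $\partial_gU=-\big(f_0(\cL_0)\Phi\big)U$ with $U(0)=1$. The generator is anti-Hermitian, and
\[
\partial_g(U^\dagger H_0U)=U^\dagger\big(\varphi(\cL_0)\Phi\big)U .
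\]
By (Q2), $\varphi(\cL_0)\Phi$ does not connect the ground state to excited states. Hence $U$ transports the ground state, and $b_j=Ub_j^0U^\dagger$ annihilates $\Omega$. By (Q3), the $b_j$ are quasi-local in $c,d$, and even quasi-local operators are also quasi-local in $b$. This gives (a); the variance bound holds because $\Omega$ is a product state of the $b_j$. For (c), take $X=f_\omega(\cL_0)J_0$ and $J'=\varphi(\cL_0)J_0$.

Integration over $g$ shows that $U^\dagger H_0U$ is the free Hamiltonian plus a sum of quasi-local terms of size $O(g)$. Therefore
\[
R_j=[H_0,b_j]+\sum_k\varepsilon_{jk}b_k
\]
is $g$ times a quasi-local operator in the $b$ variables, centered at $j$. Also $R_j\Omega=0$.

We use the following fact, here and later. If $R$ is built from a set of modes and $\Pi'$ projects onto their vacuum, then $\Pi'R^\dagger R\Pi'$ is a multiple of $\Pi'$. Hence
\begin{equation}\label{vac}
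\|R\,\Pi'\|=\|R\,\Omega\| .
\end{equation}
Order the modes by distance from $j$, and let $\Pi_{<k}$ project onto the vacuum of those preceding $k$. Since $1-|\Omega\rangle\langle\Omega|=\sum_k\Pi_{<k}b_k^\dagger b_k$, we may take $O_{jk}=-R_j\Pi_{<k}b_k^\dagger$. Truncating $R_j$ to distances below $r_{jk}$ and using Eq.~\eqref{vac} gives $\|O_{jk}\|\le C|g|e^{-cr_{jk}^{2/3}}$. Thus $\|A\|_*\le C|g|\le1/2$ for small $g_0$.
\end{proof}

\paragraph{Pull-Through Estimate}

From now on $H=H_0+B_1+B_2$, and $\rho$ is its Gibbs state. The next lemma adapts the pull-through formula of quantum field theory \cite{BFSigal} to a thermal state perturbed at low frequency.

\begin{lemma}\label{pull}
Let $(\cL-\omega)Y=S$, with $Y,S$ moderate and $|\omega|\le\delta/4$. Suppose $b_kS\rho^{1/2}\approx0$ for all $z_k$ in an interval $I\subset[N/20,19N/20]$. Then $b_jY\rho^{1/2}\approx0$ for all $z_j\in I$ at distance at least $N/20$ from the ends of $I$.
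\end{lemma}

\begin{proof}
Put $\psi_j=b_jY\rho^{1/2}$ and $u_j=\|\psi_j\|_2$. Lemma~\ref{frame}(b) gives
\begin{equation}\label{eom}
(\cL-\omega)\psi_j+\sum_k\varepsilon_{jk}\psi_k=\phi_j-\sum_kO_{jk}\psi_k,
\end{equation}
where $\phi_j=b_jS\rho^{1/2}+[B_1+B_2,b_j]Y\rho^{1/2}$. The source $\phi_j$ is negligible for $z_j\in I$ and moderate elsewhere.

Split $\psi_j$ according to the spectrum of $\cL$. If $E_m-E_a<-\delta/2$, then $p_a\le e^{-\beta\delta/2}p_m$. So the component with $\cL<-\delta/2$ has squared norm
\[
\sum_{E_m-E_a<-\delta/2}|(b_jY)_{ma}|^2p_a\le e^{-\beta\delta/2}\|Y\|^2 .
\]
On the component with $\cL\ge-\delta/2$ we invert $\cL-\omega+\varepsilon$ in Eq.~\eqref{eom}. The $(j,k)$ entry of the inverse has norm at most $\Gamma_{jk}$. Adding the two components,
\begin{equation}\label{ineq}
u_j\le e^{-\beta\delta/4}\|Y\|+\sum_k\Gamma_{jk}\|\phi_k\|_2+\sum_lA_{jl}u_l .
\end{equation}
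The matrix $(1-A)^{-1}$ has nonnegative entries and $\|(1-A)^{-1}\|_*\le2$. After solving for $u$, sources outside $I$ are therefore suppressed by $2\|\Gamma\|_*e^{-c(N/20)^\kappa}$. All other terms are already negligible.
\end{proof}

Taking $Y=1$, $\omega=0$ and $S=0$ gives
\begin{equation}\label{empty}
b_j\rho^{1/2}\approx0\qquad\text{for } N/10\le z_j\le9N/10 .
\end{equation}

\emph{Remark.} If also $B_1=B_2=0$, there are no sources, and Eq.~\eqref{ineq} gives $u_j\le2e^{-\beta\delta/4}$ for every $j$. The Gibbs state of a reference film is thus negligibly close to its ground state.

\paragraph{Factorization of the Gibbs State}

Let $\Pi$ project onto the vacuum of the modes in the middle fifth of the film. For any vector $\psi$,
\begin{equation}\label{count}
\|(1-\Pi)\psi\|_2^2\le\sum_{j\ \rm middle}\|b_j\psi\|_2^2 .
\end{equation}
The same inequality holds for the vacuum of any set of modes.

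Call an even moderate operator \emph{regular} if it is a sum of three parts:
\begin{itemize}
\item a part that is layered with width $N/20$ and independent of $B_1,B_2$;
\item a part that is localized in the lowest $N/20$ layers and independent of $B_2$;
\item a part that is localized in the highest $N/20$ layers and independent of $B_1$.
\end{itemize}
No term of a regular operator $O$ reaches both sides of the middle fifth. Hence
\begin{equation}\label{split}
\Pi O\Pi\approx\big(O^{(1)}+O^{(2)}\big)\Pi .
\end{equation}
Here $O^{(1)}$ is even, acts on the modes below the middle, and is independent of $B_2$. Likewise $O^{(2)}$ is even, acts above the middle, and is independent of $B_1$.

The Hamiltonian is regular, and its parts $H^{(i)}$ can be taken Hermitian. Let $\rho_i$ be the Gibbs state of $H^{(i)}$, and let $\rho_\Pi=\rho_1\otimes\rho_2$ on the range of $\Pi$.

\begin{lemma}\label{state}
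$\rho\approx\rho_\Pi$ and $\rho^{1/2}\approx\rho_\Pi^{1/2}$.
\end{lemma}

\begin{proof}
By Eqs.~\eqref{empty} and \eqref{count}, $\rho'=\Pi\rho\Pi/\Tr\rho\Pi$ satisfies $\rho'\approx\rho$. Let $\mathcal F(\varrho)=\beta\Tr\varrho H-S(\varrho)$. Both $\beta\|H\|$ and the logarithm of the dimension are moderate, so the Fannes inequality gives $\mathcal F(\rho')\approx\mathcal F(\rho)$.

On states supported in $\Pi$, $\mathcal F$ differs negligibly from the same functional for $H^{(1)}+H^{(2)}$, which $\rho_\Pi$ minimizes. So $\mathcal F(\rho_\Pi)$ exceeds $\mathcal F(\rho')$ by at most a negligible amount. It follows that
\[
S(\rho_\Pi\|\rho)=\mathcal F(\rho_\Pi)-\mathcal F(\rho)\approx0 .
\]
The other two inequalities in (Q4) finish the proof.
\end{proof}

\paragraph{Factorization of the Response: Proof of Theorem~\ref{add}}

We treat $\chi_{xy}$; the other components are identical. It suffices to show that $\chi_{xy}$ is, up to a negligible error, a function of $B_1$ plus a function of $B_2$.

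\emph{Step 1: removing the local polarization.} Let $X$ be given by Lemma~\ref{frame}(c) for the $y$ current at frequency $\omega$, and $\tilde X$ for the $x$ current at $-\omega$. Then
\[
J_y=(\cL-\omega)X+I_y,\qquad J_x=(\cL+\omega)\tilde X+I_x,
\]
where
\[
I_y=J_y'+L\,\partial_{\theta_y}(B_1+B_2)-[B_1+B_2,X],
\]
and $I_x$ is defined in the same way with $\tilde X$. Both are regular. Put $Y=(\cL-\omega)^{-1}I_y$. Its representation as a damped time integral gives $\|Y\|\le\|I_y\|/\eta$.

Stationarity of $\rho$ implies $\langle[\cL\tilde X,Y]\rangle=-\langle[\tilde X,\cL Y]\rangle$. Therefore
\begin{equation}\label{decomp}
\chi_{xy}=\big\langle[J_x,X]-[\tilde X,I_y]\big\rangle+\big\langle[I_x,Y]\big\rangle .
\end{equation}
Even operators on disjoint layers commute, so widths at most add under commutators. The operator in the first expectation is thus regular, with all widths at most $4N/100$. By Lemma~\ref{state} and Eq.~\eqref{split}, its expectation has the required additive form.

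\emph{Step 2: the remaining response leaves the interior empty.} Let $N/5\le z_k\le4N/5$. By Eq.~\eqref{empty},
\[
b_kI_y\rho^{1/2}\approx[b_k,I_y]\rho^{1/2}\approx[b_k,J_y']\rho^{1/2}.
\]
The operator $[b_k,J'_y]$ annihilates $\Omega$, because $\Omega$ is an eigenvector of $J_y'$. It is localized within $N/100$ layers of $z_k$. Let $\Pi'$ project onto the vacuum of those layers. Equation~\eqref{vac} gives $[b_k,J_y']\Pi'\approx0$, while Eqs.~\eqref{empty} and \eqref{count} give $(1-\Pi')\rho^{1/2}\approx0$. Hence $b_kI_y\rho^{1/2}\approx0$.

Lemma~\ref{pull} with $S=I_y$ now shows that $\psi=Y\rho^{1/2}$ obeys $\psi\approx\Pi\psi$. Also $\psi\approx\psi\Pi$, since $\rho^{1/2}\approx\rho^{1/2}\Pi$ and $Y$ is moderate.

\emph{Step 3: decoupling.} Multiply $(\cL-\omega)\psi=I_y\rho^{1/2}$ by $\Pi$ on both sides. Step 2, Eq.~\eqref{split} and Lemma~\ref{state} give
\[
(\cL_1+\cL_2-\omega)\,\Pi\psi\Pi\approx\big(I_y^{(1)}+I_y^{(2)}\big)\rho_\Pi^{1/2},\qquad \cL_i=[H^{(i)},\cdot\,].
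\]
Inverting the operator on the left costs a factor $1/\eta$. So
\[
Y\rho^{1/2}\approx(Y_1+Y_2)\rho_\Pi^{1/2},\qquad Y_i=(\cL_i-\omega)^{-1}I_y^{(i)} .
\]
The adjoint obeys $(\cL+\bar\omega)Y^\dagger=-I_y^\dagger$. The same argument applies to it and gives $\rho^{1/2}Y\approx\rho_\Pi^{1/2}(Y_1+Y_2)$. Even operators on opposite sides of the middle commute, so
\[
\big\langle[I_x,Y]\big\rangle\approx\Tr\rho_1[I_x^{(1)},Y_1]+\Tr\rho_2[I_x^{(2)},Y_2].
\]
The second term of Eq.~\eqref{decomp} is therefore additive as well. \hfill$\square$

\paragraph{Noninteracting Electrons: Proof of Theorem~\ref{free}}

For a one-body Hamiltonian with resolvent $G$ and velocities $v_i$,
\[
\chi_{xy}=-\beta^{-1}\sum_\epsilon\Tr\big[v_xG(i\epsilon+\omega)v_yG(i\epsilon)\big],
\]
where $\epsilon$ runs over the fermionic Matsubara frequencies. Every resolvent here has norm at most $\beta/\pi$. Let $\mathsf B_1,\mathsf B_2$ be the one-particle matrices of the two perturbations in the proof of Theorem~\ref{main}. Let $G_0$, $G_i$ and $G_{12}$ be the resolvents with neither, one and both of them. Then
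\[
Z_i\equiv G_i-G_0=-G_0\big(\mathsf B_i-\mathsf B_iG_i\mathsf B_i\big)G_0,\qquad
G_{12}=G_0+Z_1+Z_2-G_{12}\big(\mathsf B_1Z_2+\mathsf B_2Z_1\big).
\]
By the Combes--Thomas estimate, the block of $G_0(i\epsilon)$ between layers $z$ and $z'$ has operator norm at most $Ce^{-c|z-z'|}/(1+|\epsilon|)$.

In the mixed difference of Theorem~\ref{add}, every surviving term contains a bottom factor and a top factor joined only by $G_0$ and reference velocities. Each such term contains some $Z_i$, which makes the frequency sum converge. The summed operator norm is at most $CD^pe^{-cN}$ with $D=N+\beta+\Lambda$. The trace contributes $n\le CL^2N$, and $L^2$ cancels in Eq.~\eqref{kubo}.

For the reference films, the Fermi function differs from the Fermi projection by at most $e^{-2\beta\delta}$ in norm. This changes $\sH$ by at most $CN\eta^{-2}e^{-2\beta\delta}$. The rest of the proof of Theorem~\ref{main} is already uniform in $L$. \hfill$\square$

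\paragraph{Degeneracy: Proof of Corollary~\ref{gap}}

Suppose first that $\gamma\le1$, and put $D_1=D_0+1/\gamma$. Choose $\omega=iD_1^{-p_1}$ and $\beta=D_1^{p_2}$, with $p_1$ and then $p_2$ sufficiently large constants. The Gibbs state lies within $C(\beta w+2^ne^{-\beta\gamma})$ of the uniform mixture of the $q$ levels. By Eq.~\eqref{multiplet}, the conductance of that mixture lies within $CD_0^2|\omega|^2/\gamma^4$ of a multiple of $1/q$.

Since $\nu$ and $q$ are odd, every such multiple is at least $1/(2q)$ away from $\nu/2$. Our choices make all frequency and thermal errors, including those in Theorem~\ref{main}, add up to less than $1/(4q)$. Hence
\[
\frac1{4q}\le CD_1^{p}\big(e^{-cN^\kappa}+w\big).
\]
As $q\le D_1\le2D_0/\gamma$, this gives $\gamma\le CD_0(e^{-cN^\kappa}+w^c)$ with a smaller $c$. If $\gamma>1$, apply this bound with $\gamma$ replaced by 1 and use $\gamma\le2\|H\|\le CD_0$. \hfill$\square$

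\paragraph{Gap and Chern Numbers: Proof of Proposition~\ref{lattice}}

We start at $E_{\rm F}=W=g=0$ and reduce the film to a chain along $z$, as in Ref.~\cite{Zou23}. Conjugation by $\tau_x$ on the spin-down components brings $h_s$ to the form
\[
\lambda_\parallel(\sigma_x\sin k_x+\sigma_y\sin k_y)+\mathcal D(\mathbf k)\,\sigma_z,\qquad
\mathcal D=\mathsf m\,\tau_z+\lambda_z\mathsf p\,\tau_x+V(z).
\]
Here $\mathsf m$ and $\mathsf p$ are the open-chain versions of the square bracket and of $\sin k_z$ in Eq.~\eqref{model}. The profile $V(z)$ equals $V_0$ on the magnetized bottom layers and $sV_0$ on the magnetized top layers. The square of this Hamiltonian is $\lambda_\parallel^2(\sin^2k_x+\sin^2k_y)+\mathcal D^2$. Its gap can therefore close only at the four points $\mathbf k\in\{0,\pi\}^2$.

If $\mathcal D$ is invertible at these points, we can deform it to a diagonal matrix while keeping it so. The film then becomes a sum of two-band models. Up to an overall sign convention,
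\begin{equation}\label{sig}
C_s=\frac12\sum_{\mathbf k\in\{0,\pi\}^2}\cos k_x\cos k_y\;\operatorname{sig}\mathcal D(\mathbf k),
\end{equation}
where $\operatorname{sig}$ is the number of positive eigenvalues minus the number of negative ones.

The operator $\mathcal D-V$ anticommutes with $\tau_y$. Its eigenvalues are plus and minus the singular values of $\mathcal T=\mathsf m+i\lambda_z\mathsf p$. At the three nonzero points, $\mathsf m\le m_0-4t_\parallel$. The singular values there are at least $\Delta_0>V_0$, so $\operatorname{sig}\mathcal D=0$.

At $\mathbf k=0$, $\mathcal T$ is the tridiagonal Toeplitz matrix with symbol $a(k)$, which winds once around the origin. Consider either half-infinite chain. On vectors that vanish at the end site, $\mathcal T$ and $\mathcal T^\dagger$ act as on the infinite chain, so they are bounded below by $\Delta_0$. Each of $\mathcal T^\dagger\mathcal T$ and $\mathcal T\mathcal T^\dagger$ therefore has at most one eigenvalue below $\Delta_0^2$. Their nonzero spectra agree, and $\mathcal T$ has index $\pm1$. It follows that $\mathcal D-V$ has exactly one state in $(-\Delta_0,\Delta_0)$. It is a zero mode and does not vanish at the end site.

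The Zeeman term moves this level monotonically, with nonzero initial slope. The level thus takes the sign of that term and has modulus at most $V_0$. The rest of the spectrum keeps its sign and has modulus at least $\Delta_0-V_0>V_0$.

Eigenvectors inside the bulk gap decay exponentially away from the ends. So the in-gap levels of a long chain converge, with multiplicity, to those of the two half-infinite chains. For large $N$, $\mathcal D(0)$ is thus uniformly invertible, with signature $1+s$. Equation~\eqref{sig} gives $|\nu|=1$.

Since $\mathcal D$ is Lipschitz in $\mathbf k$ uniformly in $N$, the films have no spectrum in $(-\Delta,\Delta)$ for some size-independent $\Delta\in(0,1]$. Twists only shift $\mathbf k$. Switching on $E_{\rm F}$ and the potential reduces $\Delta$ by at most $|E_{\rm F}|+W/2$, and switching on $g$ leaves a gap by (Q2). The Chern numbers do not change. \hfill$\square$

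\paragraph{Mobility Gap: Proof of Proposition~\ref{mobility}}

Let $G$ be the resolvent of $h_+$ or $h_-$ at $\theta=0$. An eigenvalue in $(-4\delta,4\delta)$ forces $\|G(i\delta)\|\ge1/(5\delta)$. Since $\mathbb E\|G\|^\alpha\le Cn$, this has probability at most $1/n$ when $\delta$ is a suitable inverse power of $n$.

Otherwise $|G_{jk}|^\alpha$ is subharmonic for $|\re\zeta|<4\delta$. Its value at any point with $|\re\zeta|\le2\delta$ and $|\im\zeta|\le1$ is then at most $(\pi\delta^2)^{-1}\int|G_{jk}|^\alpha$, where the integral is over $|\re\zeta|\le3\delta$, $|\im\zeta|\le2$. Apply Markov's inequality to $\sum_{jk}e^{\alpha r_{jk}/\xi_0}\int|G_{jk}|^\alpha$. Outside a further event of probability $1/n$, we obtain $|G_{jk}(\zeta)|\le K_0e^{-r_{jk}/\xi_0}$ at all these points, with $K_0$ polynomial in $n$.

For a general twist, multiply $G_{jk}$ by the Peierls phase of the shortest in-plane displacement from $k$ to $j$, and call the result $\tilde G$. Then $(h(\theta)-\zeta)\tilde G=1+R$. The entry $R_{jk}$ vanishes unless $r_{jk}\ge L/2-O(1)$, and it is at most $CK_0e^{-r_{jk}/\xi_0}$. For $L\ge C'\ln n$, the row sums of $|R_{jk}|e^{r_{jk}/2\xi_0}$ are below $1/2$. The twisted resolvent $\tilde G(1+R)^{-1}$ therefore exists and decays on the scale $2\xi_0$, with a polynomial prefactor. In particular $h(\theta)$ has no spectrum in $[-2\delta,2\delta]$. The region $|\im\zeta|>1$ is covered by (Q1). \hfill$\square$

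\end{document}
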